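\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{Contractions and intrinsic volumes of intersections of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that contracting the centers of a family of balls in $\R^d$ reduces the $k$-th intrinsic volume of their
intersection by a factor of at most $C^k$, where $C$ is an absolute constant. The dimension, the number of balls
and the radii are arbitrary. Thus the Kneser--Poulsen inequality for intrinsic volumes, proposed by Bezdek and
Nasz\'odi, holds up to a universal dilation, and we show that the dilation cannot be less than $2$, even for unit
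balls. For the diameter of the intersection, the best factor is exactly $2$.
\end{abstract}

\section{Introduction}

Kirszbraun's theorem \cite{Ki} of 1934 says that balls with a common point keep a common point when their centers
are brought closer together. A long line of work, gathered around the \emph{Kneser--Poulsen conjecture}, looks for
a quantitative form of this fact: how large must the new intersection be, compared with the old one? For convex
sets in $\R^d$, the natural measures of size are the \emph{intrinsic volumes} $V_1,\dots,V_d$. Up to
normalization, $V_1$ is the mean width, $V_{d-1}$ the surface area and $V_d$ the volume.

Throughout, $q=(q_1,\dots,q_N)$ is a \emph{contraction} of $p=(p_1,\dots,p_N)$ in $\R^d$, which means that
$|q_i-q_j|\le |p_i-p_j|$ for all $i,j$. No continuous motion from $p$ to $q$ is assumed. Given positive radii
$r_1,\dots,r_N$, we consider the intersections of closed balls
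\[
P=\bigcap_{i=1}^N B(p_i,r_i),\qquad Q=\bigcap_{i=1}^N B(q_i,r_i).
\]
We prove the following comparison.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every contraction, all radii and all $1\le k\le d$,
\[
V_k(P)\le C^k\,V_k(Q).
\]
For $k=1$ one may take $C=64$.
\end{theorem}

In other words, the dilate $CQ$ dominates $P$ in all intrinsic volumes at once. Bezdek and Nasz\'odi
\cite[Problem~1]{BN} asked whether this holds with $C=1$ for unit balls. An example in Section~\ref{sec:loss} shows
that $C\ge2$ is necessary, so Theorem~\ref{thm:main} is the true form of their inequality up to the value of the
constant. For $d\ge 2k+1$, the infimum of $V_k(Q)/V_k(P)$ lies between $C^{-k}$ and $2^{-k}$.

The proof works with \emph{directions} instead of points. A direction in which $Q$ is thin is certified by two
weighted sums of the equations of its balls. The same weights, applied to the balls of $P$, single out a direction
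in which $P$ is thin, and this correspondence of directions is nearly an isometry.

\subsection{Relation to earlier work}

For $k=d$, the inequality $V_d(P)\le V_d(Q)$ is the Kneser--Poulsen conjecture for intersections. Gromov \cite{Gr}
proved it for $N\le d+1$. It holds for continuous contractions, by the variation formula of Csik\'os \cite{Cs}.
Bezdek and Connelly \cite{BC} proved it in the plane and for $N\le d+3$. The bound on $N$ was recently raised to
$d+4$ by Wu and Peng \cite{WP}, and to $d+5$ by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}. Gorbovickis
\cite{Gb} treated equal radii that are large enough in terms of $p$ and $q$.

Less is known for $k<d$. Alexander \cite{Al} conjectured that the perimeter of an intersection of congruent disks
cannot decrease under a contraction; special cases are proved in \cite{BCC}. For congruent balls, the surface area
is monotone along smooth contracting motions \cite{BC}. Bezdek and Nasz\'odi \cite{BN} posed the question for all
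$k$, and answered it positively when $N\ge(1+\sqrt2)^d$ and the contraction is \emph{uniform}, that is, no distance
in $q$ exceeds any distance in $p$. See \cite{Be} for further results on uniform contractions. The general question
is Problem~2.22 of the survey \cite{BLN}. On the negative side, Bezdek, L\'angi, Nasz\'odi and Papez \cite{BLNP}
showed that the diameter, the circumradius and the minimal width of the intersection can decrease. We know of no
published lower bound for $V_k(Q)/V_k(P)$, with $k<d$, that covers all contractions.

Several ingredients of our proof come from elsewhere. Joining two configurations by a motion in $\R^{2d}$ is a
device from \cite{Al,BC}. Aishwarya and Li \cite{AL} proved a Kneser--Poulsen inequality for the entropy of a random
vector with added Gaussian noise. Section~\ref{sec:channel} is a version of their result that tolerates additive
errors, and it rests on the derivative formula of Guo, Shamai and Verd\'u \cite{GSV}. The functional Santal\'o
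inequality is applied to the Wills functional in \cite{AHY}. The use of polarity to pass between random projections
and negative moments of the support function is a familiar technique of asymptotic convex geometry; compare
\cite{PP}.

\subsection{Further consequences}

Theorem~\ref{thm:main} compares the volumes of all parallel bodies of $P$ and $CQ$, and it extends to arbitrary
$1$-Lipschitz maps of $\R^d$ (Corollary~\ref{cor:lip}). The weighted sums used in its proof also give the sharp
inequality $\diam P\le 2\diam Q$ (Theorem~\ref{thm:diam}), which shows how far the phenomenon found in \cite{BLNP}
can go.

We do not determine the best constant $C$, and the value our proof gives for general $k$ is large. Nor do we decide
whether the factor can be removed for $k=d$, or for congruent balls and $k=d-1$. These are the Kneser--Poulsen
conjecture and Alexander's conjecture with its higher-dimensional analogue.

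\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $B^n$ for the unit ball of $\R^n$ and $\omega_n$ for its volume. A non-empty compact convex set
$K\subset\R^d$ has the \emph{difference body} $\Delta K=K-K$ and the \emph{width function}
\[
w_K(u)=\max\{\ip{u}{y}: y\in\Delta K\},\qquad u\in\R^d .
\]
This is a seminorm with Lipschitz constant $\diam K$. Let $Z$ be a standard Gaussian vector in $\R^d$, with law
$\gamma$, and put
\[
M_K=\E w_K(Z),\qquad \Psi_K(\lambda)=-\log \E e^{-\lambda w_K(Z)}\quad(\lambda>0).
\]
Finally, $G_n$ is an $n\times d$ matrix of independent standard Gaussian entries.

\paragraph{Intrinsic volumes.}
Our reference is \cite{Sc}. The functional $V_k$ is monotone, continuous and homogeneous of degree $k$. We set
$V_k(\emptyset)=0$, and $V_k=0$ for $k>d$. The sequence $V_0(K)=1,V_1(K),\dots,V_d(K)$ is log-concave, and
$V_k(K)\le V_1(K)^k/k!$ \cite{Mc}.

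By Kubota's formula, $V_k(K)$ is proportional to the mean volume of the $k$-dimensional projections of $K$. The
Brunn--Minkowski and Rogers--Shephard inequalities, applied to these projections, give
\begin{equation}\label{eq:RS}
2^kV_k(K)\le V_k(\Delta K)\le 4^kV_k(K).
\end{equation}
The Gaussian form of Kubota's formula, due to Tsirelson \cite{Ts}, is
\begin{equation}\label{eq:Ts}
\E\vol_n(G_nK)=n!\,\omega_n(2\pi)^{-n/2}V_n(K).
\end{equation}
In particular, $V_1(\Delta K)=2V_1(K)=\sqrt{2\pi}\,M_K$. A fixed $j$-dimensional projection of $G_nK$ is distributed
as $G_jK$. Hence the formulas of Steiner and Kubota in $\R^n$, together with \eqref{eq:Ts}, give
\begin{equation}\label{eq:Steiner}
\E\vol_n(G_nK+rB^n)=\omega_n\sum_{j=0}^n\frac{n!}{(n-j)!}\,r^{n-j}(2\pi)^{-j/2}V_j(K).
\end{equation}

\paragraph{Gaussian estimates.}
Gaussian concentration and Jensen's inequality give
\begin{equation}\label{eq:conc}
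\lambda M_K-\tfrac12\lambda^2(\diam K)^2\le\Psi_K(\lambda)\le\lambda M_K .
\end{equation}
By the Gaussian Poincar\'e inequality, the variance of $w_K(Z)$ is at most $(\diam K)^2$. Since
$M_K\ge\sqrt{2/\pi}\,\diam K$, we get
\begin{equation}\label{eq:second}
\E w_K(Z)^2\le(1+\pi/2)\,M_K^2 .
\end{equation}
Let $D(Y)$ be the relative entropy of a random vector $Y$ with respect to $\gamma$. The Gibbs variational principle
gives
\begin{equation}\label{eq:Gibbs}
\Psi_K(\lambda)\le D(Y)+\lambda\,\E w_K(Y).
\end{equation}
These tools can be found in \cite{BLM}. We also need the following standard case of Gordon's min-max inequality
\cite{Go}:
\begin{equation}\label{eq:Gordon}
\E\min_{\theta\in S^{n-1}}w_K(G_n^{T}\theta)\ge M_K-\sqrt n\,\diam K .
\end{equation}

\paragraph{Polarity.}
The Bourgain--Milman theorem \cite{BM} provides an absolute constant $b>0$ such that
\begin{equation}\label{eq:BM}
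\vol_n(L)\vol_n(L^\circ)\ge b^n\omega_n^2
\end{equation}
for every origin-symmetric convex body $L\subset\R^n$, with polar $L^\circ$.

In the other direction, K.~Ball's functional Santal\'o inequality (see \cite{AKM}) says that
$\int e^{-\varphi}\int e^{-\varphi^*}\le(2\pi)^d$ for an even convex function $\varphi$ with
$0<\int e^{-\varphi}<\infty$ and Legendre transform $\varphi^*$. Take
$\varphi(x)=\frac12\operatorname{dist}(x,\lambda\Delta K)^2$, so that $\varphi^*(u)=\frac12|u|^2+\lambda w_K(u)$.
By Hadwiger's formula \cite{Ha},
\[
(2\pi)^{-d/2}\int e^{-\varphi}=\sum_{j=0}^d(2\pi)^{-j/2}V_j(\lambda\Delta K).
\]
Keeping one term of the sum, we obtain
\begin{equation}\label{eq:Santalo}
\bigl(\lambda/\sqrt{2\pi}\bigr)^kV_k(\Delta K)\le e^{\Psi_K(\lambda)} .
\end{equation}

\paragraph{Weighted sums of balls.}
For a vector of weights $\mu\in\R^N$, put
\[
t_\mu=\sum_i\mu_i,\qquad f^p_\mu(y)=\sum_i\mu_i\bigl(r_i^2-|y-p_i|^2\bigr),
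\]
and define $f^q_\mu$ in the same way. Both polynomials have quadratic part $-t_\mu|y|^2$. For quadratic polynomials
$f,g$ with quadratic parts $-t|y|^2$ and $-t'|y|^2$, define
\begin{equation}\label{eq:form}
[f,g]=\ip{\nabla f(y)}{\nabla g(y)}+2t\,g(y)+2t'f(y).
\end{equation}
Expanding the right-hand side shows that it does not depend on $y$. It is a symmetric bilinear form, the Lorentzian
product of M\"obius geometry. Evaluating at $y=z$ gives
\begin{equation}\label{eq:twoballs}
\bigl[t(R^2-|y-z|^2),\;t'(R'^2-|y-z'|^2)\bigr]=2tt'\bigl(R^2+R'^2-|z-z'|^2\bigr).
\end{equation}
By bilinearity,
\[
\Gamma(\mu,\nu):=[f^q_\mu,f^q_\nu]-[f^p_\mu,f^p_\nu]
=2\sum_{i,j}\mu_i\nu_j\bigl(|p_i-p_j|^2-|q_i-q_j|^2\bigr).
\]
Thus $q$ is a contraction of $p$ exactly when \emph{all coefficients of $\Gamma$ are non-negative}.

\begin{prop}\label{prop:pencil}
Suppose $P\neq\emptyset$, and let $\mu\ne0$ have non-negative entries. Then
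\[
f^p_\mu=t_\mu\bigl((R^p_\mu)^2-|y-z^p_\mu|^2\bigr),\qquad
f^q_\mu=t_\mu\bigl((R^q_\mu)^2-|y-z^q_\mu|^2\bigr),
\]
where $P\subset B(z^p_\mu,R^p_\mu)$, $Q\subset B(z^q_\mu,R^q_\mu)$ and $0\le R^p_\mu\le R^q_\mu$.
\end{prop}

\begin{proof}
By Kirszbraun's theorem, $Q\neq\emptyset$. We have $f^p_\mu\ge0$ on $P$ and $f^q_\mu\ge0$ on $Q$, so completing the
square gives the two balls. By \eqref{eq:twoballs},
$4t_\mu^2\bigl((R^q_\mu)^2-(R^p_\mu)^2\bigr)=\Gamma(\mu,\mu)\ge0$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

We begin with two reductions. If $P$ has at most one point, there is nothing to prove. Otherwise $P$ has interior
points, because balls are strictly convex. Let $B(c,\rho)$ be the smallest ball containing $P$; its center $c$ lies
in $P$.

Kirszbraun's theorem gives a point $c'$ with $|c'-q_i|\le|c-p_i|$ for all $i$. Add $B(c,\rho)$ to the first family
and $B(c',\rho)$ to the second. We still have a contraction, $P$ is unchanged, and $Q$ can only shrink. So in
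Sections~\ref{sec:outline} and~\ref{sec:details} we may assume that
\[
\diam P\le2\rho\quad\text{and}\quad\diam Q\le2\rho .
\]
Kirszbraun's theorem, applied with slightly smaller radii, shows that $Q$ also has interior points.

The geometric content of the proof is the following statement.

\begin{prop}\label{prop:key}
There is a Borel map $a:\R^d\to\R^d$ such that, for all $u,u'\in\R^d$,
\[
w_P(a(u))\le\tfrac32\,w_Q(u),\qquad
\bigl|\ip{a(u)}{a(u')}-\ip{u}{u'}\bigr|\le\frac{10\,w_Q(u)\,w_Q(u')}{\rho^2}.
\]
\end{prop}

If $a$ preserved inner products exactly, it would be orthogonal, and $\Delta P$ would fit inside a congruent copy of
$\frac32\Delta Q$. With the error term, $a$ need not be linear, and we have no control on how it distorts volume.
However, once Gaussian noise is added, entropy depends on inner products in a stable way, with no loss in the
dimension. This lets us show that if $Q$ is thin in many directions, in the sense of Gaussian measure, then so is
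$P$.

It remains to translate between the measure of thin directions and intrinsic volumes. For $P$ this is
\eqref{eq:Santalo}. For $Q$ we prove a converse, by applying \eqref{eq:BM} in dimension $2k$.

\section{Details of the proof}\label{sec:details}

\subsection{Transporting the multipliers}

We prove Proposition~\ref{prop:key}. Put $a(0)=0$, and let $u\ne0$. Let $y_u$ be the point of $Q$ that maximizes
$\ip{u}{\cdot}$. Since $Q$ has interior points, there are Lagrange multipliers $\mu\ge0$ with $f^q_\mu(y_u)=0$ and
$\nabla f^q_\mu(y_u)=-u$. Let $\mu(u)$ be the multiplier of least norm. It is non-zero, and it is a semialgebraic,
hence Borel, function of $u$.

Write $\mu=\mu(u)$, $\nu=\mu(-u)$ and $w=w_Q(u)=\ip{u}{y_u-y_{-u}}$. Then
\begin{equation}\label{eq:KKT}
\begin{split}
f^q_\mu(y)&=\ip{u}{y_u-y}-t_\mu|y-y_u|^2,\\
f^q_\nu(y)&=\ip{u}{y-y_{-u}}-t_\nu|y-y_{-u}|^2 .
\end{split}
\end{equation}
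We put
\[
\sigma=\mu+\nu,\qquad \delta=\tfrac12(\nu-\mu),\qquad t=t_\sigma,\qquad a(u)=\nabla f^p_\delta(c).
\]

\paragraph{The sum $\sigma$.}
Adding the two lines of \eqref{eq:KKT} gives $f^q_\sigma\le w$ everywhere. A ball containing $P$ has radius at least
$\rho$, so Proposition~\ref{prop:pencil} yields
\begin{equation}\label{eq:sum}
t\rho^2\le t(R^p_\sigma)^2\le t(R^q_\sigma)^2\le w .
\end{equation}
In particular, $f^p_\sigma\le w$ everywhere. On $P$, the functions $f^p_\mu$ and $f^p_\nu$ are non-negative and their
sum is at most $w$. The same holds for $f^q_\mu$ and $f^q_\nu$ on $Q$. Therefore
\begin{equation}\label{eq:diff}
|f^p_\delta|\le w/2\ \text{ on } P,\qquad |f^q_\delta|\le w/2\ \text{ on } Q,\qquad |t_\delta|\le t/2 .
\end{equation}

\paragraph{The width of $P$.}
Expand $f^p_\delta$ at $c$. For $y,y'\in P$, we get from \eqref{eq:sum} and \eqref{eq:diff}
\[
\ip{a(u)}{y-y'}=f^p_\delta(y)-f^p_\delta(y')+t_\delta\bigl(|y-c|^2-|y'-c|^2\bigr)
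\le w+\tfrac12t\rho^2\le\tfrac32w .
\]
This is the first assertion.

\paragraph{Inner products.}
Let $u'\neq0$, mark the objects attached to $u'$ with a prime, and put $\xi=ww'/\rho^2$. By \eqref{eq:sum}, each of
the numbers $tw'$, $t'w$ and $tt'\rho^2$ is at most $\xi$. We pass from $\ip{a(u)}{a(u')}$ to $\ip{u}{u'}$ in three
steps.

First, evaluate \eqref{eq:form} at $c\in P$ and use \eqref{eq:diff}:
\begin{equation}\label{eq:step1}
\bigl|\ip{a(u)}{a(u')}-[f^p_\delta,f^p_{\delta'}]\bigr|\le\tfrac12(tw'+t'w)\le\xi .
\end{equation}

Second, \eqref{eq:twoballs} and \eqref{eq:sum} give $[f^q_\sigma,f^q_{\sigma'}]\le2(t'w+tw')\le4\xi$. The balls
defined by $f^p_\sigma$ and $f^p_{\sigma'}$ both contain $P$, so their centers are at distance at most
$R^p_\sigma+R^p_{\sigma'}$. Hence
\[
[f^p_\sigma,f^p_{\sigma'}]\ge-4tt'R^p_\sigma R^p_{\sigma'}\ge-4\sqrt{tw\,t'w'}\ge-4\xi .
\]
So $\Gamma(\sigma,\sigma')\le8\xi$. The coefficients of $\Gamma$ are non-negative, and we have
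$|\delta_i|\le\sigma_i/2$ and $|\delta'_i|\le\sigma'_i/2$. Consequently
\begin{equation}\label{eq:step2}
\bigl|[f^p_\delta,f^p_{\delta'}]-[f^q_\delta,f^q_{\delta'}]\bigr|=|\Gamma(\delta,\delta')|
\le\tfrac14\Gamma(\sigma,\sigma')\le2\xi .
\end{equation}

Third, fix a point $y\in Q$. By \eqref{eq:KKT}, $\nabla f^q_\delta(y)=u+e$, where
\[
e=t_\mu(y-y_u)+t_\nu(y_{-u}-y)\in t\,\Delta Q .
\]
Thus $|\ip{e}{u'}|\le tw'$ and $|e|\le2\rho t$, and likewise for $e'$. It follows that
$|\ip{u+e}{u'+e'}-\ip{u}{u'}|\le6\xi$. Evaluating \eqref{eq:form} at $y$ and using \eqref{eq:diff} once more, we find
\begin{equation}\label{eq:step3}
\bigl|[f^q_\delta,f^q_{\delta'}]-\ip{u}{u'}\bigr|\le7\xi .
\end{equation}
The sum of \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} is the second assertion. \qed

\subsection{Adding Gaussian noise}\label{sec:channel}

\begin{prop}\label{prop:transfer}
Let $A\subset\R^d$ be a Borel set with $\gamma(A)>0$, and let $\tau>0$ satisfy
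$\int_Aw_Q^2\,d\gamma\le\tau^2\gamma(A)$. Then, for all $\lambda>0$ and $0<s<1$,
\[
\Psi_P(\lambda)\le\log\frac1{\gamma(A)}+\frac{10\,\tau^2}{s\rho^2}+\lambda\Bigl(\frac32\,\tau+\sqrt s\,M_P\Bigr).
\]
\end{prop}

\begin{proof}
We may assume that $A$ is bounded, by intersecting it with large balls and passing to the limit. Then $a$ is bounded
on $A$, by Proposition~\ref{prop:key}. Let $\gamma_A$ be $\gamma$ conditioned on $A$, let $U$ have law $\gamma_A$ and
be independent of $Z$, and put
\[
Y_0=\sqrt{1-s}\;U+\sqrt s\,Z,\qquad Y_1=\sqrt{1-s}\;a(U)+\sqrt s\,Z .
\]
We compare the differential entropies $h(Y_0)$ and $h(Y_1)$. Let $\beta=(1-s)/s$. For $0\le\theta\le1$, define
\[
x_\theta(u)=\sqrt\beta\,\bigl(\sqrt\theta\,a(u),\ \sqrt{1-\theta}\;u\bigr)\in\R^{2d}.
\]
Then $|x_\theta(u)-x_\theta(v)|^2=\beta\bigl(|u-v|^2+\theta J(u,v)\bigr)$, where
$J(u,v)=|a(u)-a(v)|^2-|u-v|^2$. By Proposition~\ref{prop:key},
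\begin{equation}\label{eq:J}
|J(u,v)|\le10\,\bigl(w_Q(u)+w_Q(v)\bigr)^2/\rho^2 .
\end{equation}

Let $W$ be a standard Gaussian vector in $\R^{2d}$, independent of $U$. The mutual information between $U$ and the
observation $x_\theta(U)+W$ is
\[
I(\theta)=-\E\log\int e^{H_\theta(u)}\,d\gamma_A(u),
\]
where
\[
H_\theta(u)=\ip{W}{x_\theta(u)-x_\theta(U)}-\tfrac12|x_\theta(u)-x_\theta(U)|^2 .
\]
At $\theta=0$ and at $\theta=1$, half of the coordinates of the observation are pure noise. Hence
$I(j)=h(Y_j)-h(\sqrt s\,Z)$ for $j=0,1$.

The probability measure proportional to $e^{H_\theta}\gamma_A$ is the conditional law of $U$ given the observation.
Let $U',U''$ be two further independent samples from it. Since $U$ and $a(U)$ are bounded, $I$ is continuous on
$[0,1]$ and can be differentiated under the expectation on $(0,1)$. Gaussian integration by parts in $W$ gives
\[
I'(\theta)=\frac\beta2\,\E J(U,U')-\frac\beta4\,\E J(U',U'').
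\]
Here the first term comes from the quadratic part of $H_\theta$, and the second from the part linear in $W$. Given
the observation, $U,U',U''$ are independent and identically distributed. So $I'(\theta)=\frac\beta4\E J(U,U')$, which
is a form of the identity of \cite{GSV}. Both $U$ and $U'$ have law $\gamma_A$, so \eqref{eq:J} gives
$|I'(\theta)|\le10\beta\tau^2/\rho^2$. Therefore
\[
h(Y_0)-h(Y_1)\le10\beta\tau^2/\rho^2 .
\]

Proposition~\ref{prop:key} also gives $\E|Y_1|^2-\E|Y_0|^2\le10\tau^2/\rho^2$. Since
$D(Y)=-h(Y)+\frac12\E|Y|^2+\frac d2\log2\pi$ and $\beta+\frac12\le1/s$, we obtain
\[
D(Y_1)\le D(Y_0)+\frac{10\,\tau^2}{s\rho^2}.
\]
The random map that takes $U$ to $Y_0$ preserves $\gamma$, so it does not increase relative entropy. Thus
$D(Y_0)\le D(U)=\log(1/\gamma(A))$. Finally, $w_P$ is a seminorm, so Proposition~\ref{prop:key} gives
\[
\E w_P(Y_1)\le\tfrac32\,\E w_Q(U)+\sqrt s\,M_P\le\tfrac32\,\tau+\sqrt s\,M_P .
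\]
Now apply \eqref{eq:Gibbs} to $Y_1$.
\end{proof}

\subsection{The mean width}

Take $A=\R^d$, $\tau^2=\E w_Q(Z)^2$ and $s=1/4$ in Proposition~\ref{prop:transfer}. Together with \eqref{eq:conc},
this gives
\[
\lambda M_P-2\lambda^2\rho^2\le\frac{40\,\tau^2}{\rho^2}+\frac32\lambda\tau+\frac12\lambda M_P .
\]
Choose $\lambda=4\tau/\rho^2$ and divide by $\lambda$. We find $\frac12M_P\le8\tau+10\tau+\frac32\tau$, that is,
$M_P\le39\,\tau$. By \eqref{eq:second},
\begin{equation}\label{eq:mean}
M_P\le39\sqrt{1+\pi/2}\;M_Q\le64\,M_Q .
\end{equation}
This proves Theorem~\ref{thm:main} for $k=1$.

\subsection{Thin directions}

The next lemma says that a body with small $k$-th intrinsic volume has many thin directions, at some scale.

\begin{lemma}\label{lem:thin}
Let $K\subset\R^d$ be a compact convex set with interior points, and let $1\le k\le d$. Then
\[
\sup_{\tau>0}\ \Bigl(\frac k\tau\Bigr)^k\gamma\{w_K\le\tau\}\ \ge\ \frac{(b^2/8)^k}{V_k(\Delta K)} .
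\]
\end{lemma}

\begin{proof}
Call the supremum $S$, and write $V_j=V_j(\Delta K)$. The product $SV_k$ does not change when $K$ is dilated, so we
may assume that $V_{k-1}=V_k$. By log-concavity, $V_j\le V_k$ for every $j$.

Put $n=2k$ and consider the random symmetric body $L=G_n\Delta K+nB^n$ in $\R^n$. By \eqref{eq:Steiner},
\[
\E\vol_n(L)\le\omega_nn^nV_k\sum_{j\ge0}(2\pi)^{-j/2}\le2\,\omega_nn^nV_k .
\]
Then \eqref{eq:BM} and Jensen's inequality give
\[
\E\vol_n(L^\circ)\ge\frac{b^n\omega_n}{2\,n^nV_k}.
\]

On the other hand, $\theta\in L^\circ$ means that $w_K(G_n^T\theta)+n|\theta|\le1$. This forces $|\theta|\le1/n$.
For fixed $\theta\neq0$, the vector $G_n^T\theta$ is distributed as $|\theta|Z$, so the probability that
$\theta\in L^\circ$ is at most $\gamma\{w_K\le1/|\theta|\}\le S\,(k|\theta|)^{-k}$. Hence
\[
\E\vol_n(L^\circ)\le n\omega_n\int_0^{1/n}S\,(kr)^{-k}r^{n-1}\,dr=\frac{2^{k+1}\omega_nS}{n^n}.
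\]
Comparing the two bounds, we get $SV_k\ge b^{2k}/2^{k+2}\ge(b^2/8)^k$.
\end{proof}

\subsection{All intrinsic volumes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:RS}, it is enough to prove that $V_k(\Delta P)\le C_0^k\,V_k(\Delta Q)$ for an absolute constant $C_0$.
The theorem then holds with $C=2C_0$. We distinguish two cases.

\medskip\noindent
\emph{Case 1: $M_Q\ge4\sqrt k\,\rho$.} The body $G_k\Delta Q$ contains the ball about the origin of radius
$\min_{|\theta|=1}w_Q(G_k^T\theta)$. By \eqref{eq:Gordon}, the expectation of this radius is at least
$M_Q-2\sqrt k\,\rho\ge M_Q/2$. So \eqref{eq:Ts} and Jensen's inequality give
\[
V_k(\Delta Q)\ge\frac{(2\pi)^{k/2}}{k!}\Bigl(\frac{M_Q}2\Bigr)^k .
\]
We also have $V_k(\Delta P)\le V_1(\Delta P)^k/k!=(2\pi)^{k/2}M_P^k/k!$. By \eqref{eq:mean}, it follows that
$V_k(\Delta P)\le128^k\,V_k(\Delta Q)$.

\medskip\noindent
\emph{Case 2: $M_Q<4\sqrt k\,\rho$.} By \eqref{eq:mean}, $M_P\le256\sqrt k\,\rho$. Let $\tau>0$, and put
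$A=\{w_Q\le\tau\}$ and $\lambda=k/(258\,\tau)$. We claim that
\begin{equation}\label{eq:claim}
\Psi_P(\lambda)\le\log\frac1{\gamma(A)}+11k .
\end{equation}
If $\tau\ge\sqrt k\,\rho$, then \eqref{eq:conc} already gives $\Psi_P(\lambda)\le\lambda M_P\le k$. If
$\tau<\sqrt k\,\rho$, apply Proposition~\ref{prop:transfer} with $s=\tau^2/(k\rho^2)$. Its middle term equals $10k$,
and its last term is at most $\lambda(\frac32\tau+256\,\tau)\le k$. This proves \eqref{eq:claim}.

Combining \eqref{eq:claim} with \eqref{eq:Santalo}, we obtain
\[
V_k(\Delta P)\,\Bigl(\frac k\tau\Bigr)^k\gamma\{w_Q\le\tau\}\le\bigl(258\sqrt{2\pi}\,e^{11}\bigr)^k .
\]
Take the supremum over $\tau$ and apply Lemma~\ref{lem:thin} to $Q$. The result is
\[
V_k(\Delta P)\le\bigl(2064\sqrt{2\pi}\,e^{11}/b^2\bigr)^k\,V_k(\Delta Q),
\]
which completes the proof.
\end{proof}

\section{Implications}\label{sec:implications}

\subsection{The size of the loss}\label{sec:loss}

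Let $\Lambda(d,k)$ be the infimum of $V_k(Q)/V_k(P)$ over all contractions of finite families of \emph{unit} balls in
$\R^d$ with $V_k(P)>0$. The problem of Bezdek and Nasz\'odi asks whether $\Lambda(d,k)=1$.

\begin{cor}\label{cor:loss}
For $1\le k\le d-2$,
\[
C^{-k}\le\Lambda(d,k)\le2^{-\min(k,\,d-k-1)} .
\]
In particular, $\log(1/\Lambda(d,k))$ has order $k$, uniformly in $d\ge2k+1$.
\end{cor}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}. For the upper bound, put $l=\min(k,d-k-1)$. Take an orthonormal basis
$e_1,\dots,e_{d-k},g_1,\dots,g_k$ of $\R^d$, with coordinates $x_1,\dots,x_{d-k},z_1,\dots,z_k$. Let $B_0$ be the
unit ball of the span of $g_1,\dots,g_k$. For small $\varepsilon>0$, put $\alpha=\sqrt{1-\varepsilon^2}$ and
$\phi=\sqrt\varepsilon$.

Let $p$ consist of the points $\pm\alpha e_j$, $1\le j\le d-k$. Then $P\supset\varepsilon B_0$. To obtain $q$,
replace $\pm\alpha e_j$ by
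\[
\alpha(\pm\cos\phi\;e_j+\sin\phi\;g_j)\qquad\text{for } j\le l,
\]
and leave the other points in place. Points with different indices $j$ stay at distance $\alpha\sqrt2$, and points
with the same index do not move apart. So $q$ is a contraction of $p$.

Let $y\in\varepsilon^{-1}Q$. The two balls of index $j$ impose the conditions
\begin{align*}
\varepsilon|y|^2+2\alpha|x_j|&\le\varepsilon&&(j>l),\\
\varepsilon|y|^2+2\alpha\cos\phi\,|x_j|-2\alpha\sin\phi\;z_j&\le\varepsilon&&(j\le l).
\end{align*}
There is at least one index $j>l$, so $|y|\le1$. It follows that $|x_j|=O(\sqrt\varepsilon)$ for all $j$, and that
$z_j\ge-O(\sqrt\varepsilon)$ for $j\le l$. Hence $\varepsilon^{-1}Q$ lies within distance $o(1)$ of the set
$B_0^+=B_0\cap\{z_1,\dots,z_l\ge0\}$. By monotonicity and continuity of $V_k$,
\[
\limsup_{\varepsilon\to0}\frac{V_k(Q)}{V_k(P)}\le\frac{V_k(B_0^+)}{V_k(B_0)}=2^{-l}. \qedhere
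\]
\end{proof}

This example also shows that Theorem~\ref{thm:main} cannot come from an inclusion. For $l=k$, the largest
$k$-dimensional ball in $B_0^+$ has radius $1/(1+\sqrt k)$. So there is no absolute constant $C$ for which $CQ$
always contains a congruent copy of $P$.

\subsection{Parallel bodies and Lipschitz maps}

Let $K\subset\R^d$ be non-empty, compact and convex, and let $F:\R^d\to\R^d$ be $1$-Lipschitz. Move the center of
every ball containing $K$ by $F$, and intersect the resulting balls:
\[
K^F=\bigcap_{x\in\R^d}B\bigl(F(x),\ \max_{y\in K}|x-y|\bigr).
\]
This set contains $F(K)$, which may be a single point. Nevertheless, $K^F$ is never much smaller than $K$.

\begin{cor}\label{cor:lip}
We have $V_k(K)\le C^kV_k(K^F)$ for all $k$, and
\[
\vol_d(K+rB^d)\le\vol_d(CK^F+rB^d)\qquad\text{for all } r\ge0 .
\]
The same inequality between parallel volumes holds for $P$ and $CQ$.
\end{cor}

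\begin{proof}
We may assume that $K$ has more than one point. Apply Theorem~\ref{thm:main} to the first $N$ points of a dense
sequence of centers $x$. The first intersection contains $K$. The second decreases to $K^F$ as $N\to\infty$, and so
converges to it in the Hausdorff metric. The statements on parallel volumes follow term by term from Steiner's
formula.
\end{proof}

\subsection{A sharp bound for the diameter}

For the diameter, the Borsuk--Ulam theorem can replace the entropy argument, and it gives the best constant.

\begin{theorem}\label{thm:diam}
For every contraction and all radii with $P\neq\emptyset$, we have $\diam P\le2\diam Q$. For $d\ge3$, the factor $2$
is best possible, even for unit balls.
\end{theorem}

\begin{proof}
The example of Section~\ref{sec:loss} with $k=1$ has $\diam P\ge2\varepsilon$ and
$\diam Q\le(1+o(1))\varepsilon$. This proves the second assertion.

For the first, we may assume that $P$, and hence $Q$, has interior points. We need multipliers that depend
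continuously on the direction. Fix $\eta>0$. For a unit vector $u$, let $y_u$ now be the point that maximizes the
strictly concave function
\[
\ip{u}{y}+\eta\sum_i\log\bigl(r_i^2-|y-q_i|^2\bigr)
\]
on the interior of $Q$. Put $\mu_i(u)=\eta/(r_i^2-|y_u-q_i|^2)$. The weights $\mu=\mu(u)$ are positive and continuous
in $u$, and
\[
f^q_\mu(y)=N\eta+\ip{u}{y_u-y}-t_\mu|y-y_u|^2 .
\]
In the notation of Proposition~\ref{prop:pencil}, this gives
\begin{equation}\label{eq:barrier}
z^q_\mu=y_u-\frac u{2t_\mu},\qquad R^q_\mu\le\frac1{2t_\mu}+N\eta .
\end{equation}

Let $e$ be the direction of a diameter of $P$, and let $\ell=\diam P$. By the Borsuk--Ulam theorem, applied to the
projection of $z^p_{\mu(u)}$ on $e^\perp$, there is a unit vector $u$ for which $z^p_{\mu(u)}-z^p_{\mu(-u)}$ is a
multiple of $e$. Put $\mu=\mu(u)$ and $\nu=\mu(-u)$, and write
\[
\alpha_1=R^p_\mu,\quad \alpha_2=R^p_\nu,\quad \beta_1=R^q_\mu,\quad \beta_2=R^q_\nu,\quad
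d_p=|z^p_\mu-z^p_\nu|,\quad d_q=|z^q_\mu-z^q_\nu| .
\]
Projecting on the line spanned by $e$, we see that
\[
\ell\le2\alpha_1,\qquad \ell\le2\alpha_2,\qquad \ell\le\alpha_1+\alpha_2-d_p .
\]
Put $w=\diam Q+2N\eta$. By \eqref{eq:barrier}, $d_q\ge\ip{z^q_\nu-z^q_\mu}{u}\ge\beta_1+\beta_2-w$.

Suppose that $\ell>2w$. Then $w<\alpha_i\le\beta_i$ for $i=1,2$, and $d_p<\alpha_1+\alpha_2-w$. Using the identity
$x^2+y^2-(x+y-w)^2=w^2-2(x-w)(y-w)$, we obtain
\begin{align*}
\alpha_1^2+\alpha_2^2-d_p^2&>w^2-2(\alpha_1-w)(\alpha_2-w)\\
&\ge w^2-2(\beta_1-w)(\beta_2-w)\ \ge\ \beta_1^2+\beta_2^2-d_q^2 .
\end{align*}
By \eqref{eq:twoballs}, this says that $\Gamma(\mu,\nu)<0$, which is impossible. Hence $\ell\le2w$, and we let
$\eta$ tend to $0$.
\end{proof}

\end{document}
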